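\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dist}{\operatorname{dist}}

\title[Two problems of Mahler and Sprind\v{z}uk]{Two problems of Mahler
and Sprind\v{z}uk on transcendence measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a transcendental number $\xi$, its order function $O(u|\xi)$ is the
largest value of $-\log|P(\xi)|$ over nonzero integer polynomials $P$ with
$2^{\deg P}L(P)\le u$, where $L(P)$ is the length of $P$. In 1971 Mahler
classified numbers by the growth of this function and asked for necessary
and sufficient conditions for a given growth to occur. We solve this
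problem. Mahler's classes of transcendental numbers correspond exactly to
infinite sets of positive integers modulo finite Hausdorff distance, and
every class contains a real number given by an explicit recursion.

We also consider Sprind\v{z}uk's classification of 1962, in which the height
is fixed and the degree grows. We show that the exact order of approximation
can be prescribed for all heights at once. In particular
$\tilde T$-numbers exist, and there are $\tilde S$-numbers of every order
greater than $1$ and every type.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\in\Z[X]$ be nonzero. Denote by $H(P)$ and $L(P)$ its {\sl height\/}
and {\sl length\/}, that is, the maximum and the sum of the absolute values
of its coefficients. For $\xi\in\C$ put
\[
v_\xi(P)=-\log|P(\xi)|\in\R\cup\{+\infty\}.
\]
Throughout the paper logarithms are to base $2$, and $\N=\{1,2,\dots\}$.
A transcendence measure for $\xi$ is an upper bound for $v_\xi(P)$ in terms
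of the degree and the height of $P$. The familiar division into $S$-, $T$-
and $U$-numbers results from letting the height tend to infinity first.
There are two other classical choices: degree and height may grow together,
or the degree may tend to infinity first. See \cite[Chapter 8]{Bugeaud} and
\cite{AB} for surveys. We are concerned with the question of which behaviour
can actually occur in these two regimes.

Following Mahler \cite{Mahler}, put $\Lambda(P)=2^{\deg P}L(P)$, and define
the {\sl order function\/} of a transcendental number $\xi$ by
\[
O(u|\xi)=\max\{v_\xi(P): P\ne0,\ \Lambda(P)\le u\}.
\]
For nondecreasing, eventually positive functions $a,b$, write $a\preceq b$ if
there are $c,\gamma>0$ such that $a(u)\le\gamma\, b(u^c)$ for all large $u$.
Write $a\sim b$ if $a\preceq b\preceq a$. Two numbers belong to the same
{\sl class\/} if their order functions are equivalent, and $\preceq$ partially
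orders the classes. The basic facts are as follows.

\begin{thm}[\cite{Mahler, Nesterenko}]\label{thm: known}
Every transcendental $\xi$ satisfies $(\log u)^2\preceq O(u|\xi)$, and
$O(u|\xi)\sim(\log u)^2$ for almost every $\xi$. Algebraically dependent
transcendental numbers belong to the same class.
\end{thm}

Mahler's paper ends with a list of problems, four of which were solved by
Durand \cite{Durand}. It is known, for instance, that there are uncountably
many classes and that they are not totally ordered. Amoroso \cite{Amoroso}
showed that the transcendence type, which is the upper limit of
$\log O(u|\xi)/\log\log u$, takes every value $\tau\ge2$. The problem on
Mahler's list which asks for the full picture has, to our knowledge,
remained open: {\em find necessary and sufficient conditions for a
nondecreasing function to be equivalent to an order function.}

To state the answer, for an infinite set $S\subset\N$ define
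\[
f_S(t)=\min\{2^k: k\in S,\ 2^k\ge t\},\qquad a_S(u)=f_S(\log u)\,\log u .
\]

\begin{thm}\label{thm: order}
Let $a$ be a nondecreasing, eventually positive function, and put
$\lambda(t)=a(2^t)/t$. The following are equivalent:
\begin{itemize}
\item[(i)] $a\sim O(\cdot|\xi)$ for some transcendental $\xi\in\C$;
\item[(ii)] there exists $C\ge1$ such that for all sufficiently large $t$
and $t'$,
\begin{equation}\label{eq: criterion}
\lambda(t)\ge t/C,\qquad\text{and}\qquad
t'\le\lambda(t)/C\ \Longrightarrow\ \lambda(t')\le C\lambda(Ct);
\end{equation}
\item[(iii)] $a\sim a_S$ for some infinite $S\subset\N$;
\item[(iv)] $a\sim O(\cdot|\xi)$ for some transcendental $\xi\in\R$.
\end{itemize}
Moreover, $a_S\preceq a_{S'}$ if and only if\/
$\sup_{k\in S'}\dist(k,S)<\infty$.
\end{thm}

Thus the classes are in bijection with the infinite subsets of $\N$ modulo
finite Hausdorff distance, ordered by reverse inclusion up to bounded error.
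The set $S$ records the scales $\log\log u$ at which $\xi$ behaves like a
typical number, and these scales determine the whole order function.

The necessity of (ii) comes from the resultant argument behind Gelfond's
transcendence criterion \cite{Gelfond}. The main point is sufficiency. One
needs polynomials of arbitrarily prescribed sizes, all small at one point,
such that each consecutive pair is as small as the resultant permits, up to
a constant in the exponent. In \S\ref{radicals} we obtain them from the
recursion $P_{j+1}=P_{j-1}^{e_j}-P_j$, and we find the point by running the
recursion backwards.

\medskip

We turn to the classification of Sprind\v{z}uk \cite{Sprindzuk}. For
transcendental $\xi$ and $n,H\in\N$ let
\[
W_\xi(n,H)=\max\{v_\xi(P): P\ne0,\ \deg P\le n,\ H(P)\le H\},
\]
and put
\[
\tilde w(\xi,H)=\limsup_{n\to\infty}\frac{\log W_\xi(n,H)}{\log n},
\qquad \tilde w(\xi)=\sup_H\tilde w(\xi,H).
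\]
(For small $H$ it may happen that $W_\xi(n,H)=0$ for all $n$; such $H$ play
no role.) The number $\tilde w(\xi)$ is the {\sl order\/} of $\xi$. When it is
finite, the {\sl type\/} of $\xi$ is
\[
\limsup_{H\to\infty}\frac1{\log H}\,
\limsup_{n\to\infty}\frac{W_\xi(n,H)}{n^{\tilde w(\xi)}}\,.
\]
One says that $\xi$ is
\begin{itemize}
\item an {\sl $\tilde S$-number\/} if $\tilde w(\xi)<\infty$;
\item a {\sl $\tilde T$-number\/} if $\tilde w(\xi)=\infty$, but
$\tilde w(\xi,H)<\infty$ for every $H$;
\item a {\sl $\tilde U$-number\/} if $\tilde w(\xi,H)=\infty$ for some $H$.
\end{itemize}
Almost all numbers are $\tilde S$-numbers of order $1$, as Sprind\v{z}uk
conjectured \cite{Chudnovsky, Amou}, and $\tilde U$-numbers were constructed
by Amou \cite{Amou}. In the usual classification, the existence of
$T$-numbers was settled by Schmidt \cite{Schmidt}. The corresponding question
for $\tilde T$-numbers has, as far as we know, remained open. In
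\S\ref{bounded} we answer it by proving a more precise statement.

\begin{thm}\label{thm: exact}
Let $\psi_1\le\psi_2\le\cdots$ be positive functions on $\N$. Suppose that
$\psi_H(n)/n$ is nondecreasing in $n$ for each $H$, and that
$\psi_1(n)/(n\log^2n)\to\infty$. Then there exists a real transcendental
number $\xi$ such that
\[
\limsup_{n\to\infty}\frac{W_\xi(n,H)}{\psi_H(n)}=1
\qquad\text{for every }H\in\N .
\]
\end{thm}

\begin{cor}\label{cor: sprindzuk}
{\rm (a)} For every sequence $1\le\omega_1\le\omega_2\le\dots\le\infty$ there
is a real transcendental $\xi$ with $\tilde w(\xi,H)=\omega_H$ for all $H$.
In particular, $\tilde T$-numbers exist.

{\rm (b)} For every $w\in(1,\infty)$ and $\tau\in[0,\infty]$ there is a real
$\tilde S$-number of order $w$ and type $\tau$.
\end{cor}

As in the classical constructions of $T$-numbers, $\xi$ is a limit of
algebraic numbers. Here the approximants must be roots of polynomials of a
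given height $H$, and of no polynomial of smaller height, whatever its degree.
We arrange this by combining expansions with digits $\pm1$ with Eisenstein's
criterion.

Both proofs are elementary and self-contained. Consequences, and the
questions which we leave open, are collected in \S\ref{examples}.

\section{Theorem \ref{thm: order} and nested radicals}\label{radicals}

\subsection{Sizes and resultants}
Let $M(P)$ be the Mahler measure of $P$. Recall that it is multiplicative,
and that $1\le M(P)\le L(P)\le2^{\deg P}M(P)$ for nonzero $P\in\Z[X]$. Define
the {\sl size\/} of $P$ by
\[
s(P)=\deg P+\log M(P).
\]
Then $s(PQ)=s(P)+s(Q)$, and
\begin{equation}\label{eq: sizes}
\log L(P)\le s(P)\le\log\Lambda(P)\le2s(P).
\end{equation}
By an irreducible polynomial we mean a nonconstant irreducible element of
$\Z[X]$, and we call two polynomials coprime if they have no common complex
root. The following lemma is classical \cite{Gelfond}.

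\begin{lem}\label{lem: resultant}
If $P,Q\in\Z[X]$ are nonconstant and coprime, then for every $\xi\in\C$,
\[
\min\big(v_\xi(P),v_\xi(Q)\big)\le3s(P)s(Q).
\]
\end{lem}

\begin{proof}
Let $p=\deg P$ and $q=\deg Q$. The resultant of $P$ and $Q$ is a nonzero
integer. It is the determinant whose rows list the coefficients of $X^iP$,
$0\le i<q$, and of $X^jQ$, $0\le j<p$.

If $|\xi|\le1$, add multiples of the other columns to the column of constant
terms so that its entries become $\xi^iP(\xi)$ and $\xi^jQ(\xi)$. If
$|\xi|>1$, do the same with the column of $X^{p+q-1}$, obtaining these
entries divided by $\xi^{p+q-1}$. In both cases, expansion along the new
column gives
\[
1\le(p+q)\,L(P)^qL(Q)^p\max\big(|P(\xi)|,|Q(\xi)|\big).
\]
It remains to use \eqref{eq: sizes} and $\log(p+q)\le pq$.
\end{proof}

\subsection{The slope function}
For eventually positive functions $\lambda,\mu$, write
$\lambda\sqsubseteq\mu$ if there are $A,B>0$ such that
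$\lambda(t)\le A\mu(Bt)$ for all large $t$. Write $\lambda\simeq\mu$ if
$\lambda\sqsubseteq\mu\sqsubseteq\lambda$. The substitution
$\lambda(t)=a(2^t)/t$ turns $\preceq$ into $\sqsubseteq$, and $a_S$ into
$f_S$.

For transcendental $\xi$ and $t\ge1$ define
\[
\ell_\xi(t)=\max\left\{\frac{v_\xi(P)}{s(P)}:
P\text{ irreducible},\ s(P)\le t\right\}.
\]
The maximum is over a finite set containing $X$, and $\ell_\xi$ is
nondecreasing. Both $v_\xi$ and $s$ are additive, and $v_\xi\le0\le s$ on
nonzero constants. Hence factorization gives
\begin{equation}\label{eq: factor}
v_\xi(P)\le s(P)\max\big(\ell_\xi(t),0\big)
\qquad\text{for all nonzero }P\text{ with }s(P)\le t .
\end{equation}

\begin{prop}\label{prop: slope}
For every transcendental $\xi\in\C$ one has
$O(2^t|\xi)/t\simeq\ell_\xi(t)$, and $\ell_\xi$ satisfies
\eqref{eq: criterion}.
\end{prop}

\begin{proof}
Write $\ell=\ell_\xi$ and $v=v_\xi$. There are $2^{n(n+1)}$ polynomials of
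degree at most $n$ with integer coefficients in $[0,2^n)$, and their values at
$\xi$ lie in a disc of radius $2^{O(n)}$. So the difference $P$ of some two
of them has $v(P)\ge n^2/2-O(n)$ and $\log\Lambda(P)\le3n$. Together with
\eqref{eq: sizes} and \eqref{eq: factor}, this shows that for some $c>0$ and
all large $t$,
\begin{equation}\label{eq: dirichlet}
ct\le O(2^t|\xi)/t\le\ell(t).
\end{equation}

Now let $t$ be large, let $P$ realize $\ell(t)$, and put
$k=\lfloor t/s(P)\rfloor\ge t/(2s(P))$. Then $\log\Lambda(P^k)\le2t$ and
$v(P^k)\ge t\ell(t)/2$. Thus $\ell(t)\le4\,O(2^{2t}|\xi)/(2t)$, and the first
assertion follows.

Suppose that $1\le t'\le\ell(t)/4$, and let $Q$ realize $\ell(t')$. If
$Q=\pm P$, then $\ell(t')=\ell(t)$. Otherwise $P$ and $Q$ are coprime, and
\[
v(P)=\ell(t)s(P)\ge4t's(P)>3s(P)s(Q).
\]
Lemma \ref{lem: resultant} then forces $v(Q)\le3s(P)s(Q)$, that is,
$\ell(t')\le3s(P)\le3t$. In view of \eqref{eq: dirichlet}, condition
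\eqref{eq: criterion} holds with $C=\max(4,3/c)$.
\end{proof}

\subsection{Almost idempotent functions}
Each $f_S$ is nondecreasing and satisfies $f_S(t)\ge t$ and
$f_S\circ f_S=f_S$. Condition \eqref{eq: criterion} is a coarse form of these
three properties.

\begin{lem}\label{lem: idempotent}
An eventually positive function $\lambda$ satisfies \eqref{eq: criterion} for
some $C\ge1$ if and only if $\lambda\simeq f_S$ for some infinite
$S\subset\N$.
\end{lem}

\begin{proof}
Suppose that $\lambda\simeq f$, where $f=f_S$. Since $f$ is nondecreasing,
there is a single $K\ge1$ such that $\lambda(t)\le Kf(Kt)$ and
$f(t)\le K\lambda(Kt)$ for all large $t$. Then $\lambda(t)\ge t/K^2$. If
$t'\le\lambda(t)/K^2$, then $Kt'\le f(Kt)$, and hence
\[
\lambda(t')\le Kf(Kt')\le Kf\big(f(Kt)\big)=Kf(Kt)\le K^2\lambda(K^2t).
\]
This is \eqref{eq: criterion} with $C=K^2$.

Conversely, let \eqref{eq: criterion} hold for $t,t'\ge t_*$, and put
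$\mu(t)=\sup_{t_*\le t'\le t}\lambda(t')$. If $t_*\le t'\le t$, then
$t'\le\lambda(C^2t)/C$, so that $\lambda(t')\le C\lambda(C^3t)$. Therefore
$\mu$ is finite and $\mu\simeq\lambda$. Let $D=2C$. Given a large $t$, choose
$t_1\in[t_*,t]$ with $\lambda(t_1)\ge\mu(t)/2$, and apply
\eqref{eq: criterion} to $t_1$ and to all $t'\in[t_*,\mu(t)/D]$. This gives
\begin{equation}\label{eq: mu}
\mu\big(\mu(t)/D\big)\le D\mu(Dt).
\end{equation}

We claim that for every large $t$ there exists $x$ with
\begin{equation}\label{eq: fixed}
t\le x\le D\mu(Dt)\qquad\text{and}\qquad\mu(x)\le D^3x .
\end{equation}
If $\mu(t)\le D^3t$, take $x=t$. Otherwise $y=\mu(t)/D$ exceeds $D^2t$, and
we take $x=\mu(Dt)/D\ge y$. Applying \eqref{eq: mu} first at $Dt$ and then at
$t$, we get
\[
\mu(x)\le D\mu(D^2t)\le D\mu(y)\le D^2\mu(Dt)=D^3x,
\]
as claimed.

Now let $S=\{k\in\N:2^k\ge t_*,\ \mu(2^k)\le2D^3\cdot2^k\}$. If $t$ is large,
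$x$ is as in \eqref{eq: fixed} and $x/2<2^k\le x$, then $k\in S$. So $S$ is
infinite, and $f_S(t/2)\le D\mu(Dt)$. On the other hand,
$\mu(t)\le\mu(f_S(t))\le2D^3f_S(t)$. Thus $\lambda\simeq\mu\simeq f_S$.
\end{proof}

\subsection{The construction}\label{construction}
Fix $S=\{k_1<k_2<\cdots\}\subset\N$. Put $t_0=t_1=1$, and for $j\ge1$ put
\[
t_{j+1}=2^{k_j},\qquad e_j=t_{j+1}/t_{j-1}.
\]
Each $e_j$ is an integer, $e_j\ge2$, and $e_1\cdots e_j=t_jt_{j+1}$. Define
\begin{equation}\label{eq: recursion}
P_0=X,\qquad P_1=4X-1,\qquad P_{j+1}=P_{j-1}^{e_j}-P_j\quad(j\ge1).
\end{equation}
The shape of this recursion is reminiscent of MacLane's key polynomials
\cite{MacLane}, although we use nothing from that theory.

\begin{lem}\label{lem: recursion}
For every $j\ge0$ the polynomials $P_j$ and $P_{j+1}$ are coprime,
$\deg P_j\le t_j$, and $\log L(P_j)\le4t_j$. Furthermore, there exists
$\xi\in[1/4,1/2]$ such that
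\begin{equation}\label{eq: small}
0<P_j(\xi)\le2^{-t_jt_{j+1}}\qquad\text{for all }j\ge0 .
\end{equation}
\end{lem}

\begin{proof}
A common root of $P_j$ and $P_{j+1}$, $j\ge1$, is a root of $P_{j-1}$. By
descent it is a common root of $P_0$ and $P_1$, and these have none.

The bound on the degree follows by induction. So does the inequality
$L(P_j)\le\frac12\,16^{t_j}$: it holds for $j=0,1$, and since $e_j\ge2$ and
$t_{j+1}\ge t_j+1$ for $j\ge1$,
\[
L(P_{j+1})\le L(P_{j-1})^{e_j}+L(P_j)
\le\tfrac14\,16^{t_{j+1}}+\tfrac1{32}\,16^{t_{j+1}} .
\]

Next we find a point at which all the $P_j$ are nonnegative. Fix $N\ge1$. For
$y\in[0,1]$ set $x_{N+1}=0$, $x_N=y$, and
\[
x_{j-1}=(x_j+x_{j+1})^{1/e_j},\qquad j=N,N-1,\dots,1 .
\]
These are continuous functions of $y$ with values in $[0,2]$. At $y=0$ they
all vanish, so $4x_0-1-x_1=-1$. At $y=1$ one has $x_0\ge1$, so
$4x_0-1-x_1\ge1$. Hence $x_1=4x_0-1$ for some $y$. For this $y$ we have
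$x_0\in[1/4,3/4]$, and \eqref{eq: recursion} shows that $P_j(x_0)=x_j\ge0$ for
all $j\le N+1$. Consequently the compact sets
\[
\{x\in[1/4,3/4]:P_j(x)\ge0\text{ for all }j\le N+1\}
\]
are nonempty. They decrease with $N$, so they have a common point $\xi$.

Since $P_{j+1}(\xi)\ge0$, the recursion gives
\begin{equation}\label{eq: decay}
0\le P_j(\xi)\le P_{j-1}(\xi)^{e_j}\qquad(j\ge1).
\end{equation}
For $j=1$ this implies $4\xi-1\le1$, so $\xi\le1/2$. Iterating, we obtain
$P_j(\xi)\le\xi^{e_1\cdots e_j}\le2^{-t_jt_{j+1}}$. Finally, if $P_j(\xi)=0$
then $P_{j+1}(\xi)=0$ by \eqref{eq: decay}, which contradicts coprimality.
\end{proof}

We fix a number as in the lemma and denote it by $\xi_S$.

\begin{prop}\label{prop: realization}
The number $\xi=\xi_S$ is transcendental, and for all $t>1$,
\[
\tfrac15 f_S(t)\le\ell_\xi(5t),\qquad \ell_\xi(t)\le15f_S(16t).
\]
The second inequality holds for $t=1$ as well.
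\end{prop}

\begin{proof}
By \eqref{eq: small} each $P_j$ is nonconstant, and by Lemma
\ref{lem: recursion} it has size at most $5t_j$.

Let $t\ge1$, let $Q$ be irreducible with $s(Q)\le t$, and choose $j$ with
$t_{j+1}=f_S(16t)$. Since $P_j$ and $P_{j+1}$ are coprime, $Q$ is coprime to
$P_i$ for some $i\in\{j,j+1\}$. We have
\[
v_\xi(P_i)\ge t_it_{i+1}\ge16\,t\,t_i>3s(P_i)s(Q).
\]
So Lemma \ref{lem: resultant} yields
\[
v_\xi(Q)\le3s(P_i)s(Q)\le15\,t_{j+1}\,s(Q).
\]
In particular $Q(\xi)\ne0$. This proves that $\xi$ is transcendental, and
gives the second inequality.

For the first, choose $j$ with $t_j<t\le t_{j+1}$, so that $f_S(t)=t_{j+1}$.
By \eqref{eq: small} and \eqref{eq: factor},
\[
t_jt_{j+1}\le v_\xi(P_j)\le5t_j\max\big(\ell_\xi(5t),0\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm: order}}
Lemma \ref{lem: idempotent} is the equivalence of (ii) and (iii). If (i)
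holds, then $\lambda\simeq\ell_\xi$ by Proposition \ref{prop: slope}, and
$\ell_\xi\simeq f_S$ for some $S$ by the same proposition and Lemma
\ref{lem: idempotent}. This gives (iii). Propositions \ref{prop: slope} and
\ref{prop: realization} show that $O(\cdot|\xi_S)\sim a_S$, so (iii) implies
(iv). Clearly (iv) implies (i).

For the last assertion, note that $a_S\preceq a_{S'}$ if and only if there is
$r\in\N$ such that
\begin{equation}\label{eq: compare}
f_S(t)\le2^rf_{S'}(2^rt)\qquad\text{for all large }t .
\end{equation}
If this holds and $k\in S'$ is large, take $t=2^{k-r}$ to see that $S$ meets
$[k-r,k+r]$. Conversely, suppose that every element of $S'$ is within $r$ of
$S$. Write $f_{S'}(2^rt)=2^k$, and choose $k'\in S$ with $|k-k'|\le r$. Then
$t\le2^{k'}\le2^{k+r}$, which gives \eqref{eq: compare}. \qed

\section{Theorem \ref{thm: exact} and roots of bounded height}\label{bounded}

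\subsection{Algebraic numbers which need a given height}
Put
\[
J=[0.51,\,0.55],\qquad J_0=[0.52,\,0.54].
\]
The next lemma rests on three known devices. These are greedy expansions with
digits $\pm1$, a simple case of the transversality of such series
(cf.\ \cite{Solomyak}), and the $2$-adic irreducibility of polynomials of
degree $2^r-1$ with odd coefficients (cf.\ \cite{BHKP}).

\begin{lem}\label{lem: approximant}
Let $n=2^r-1\ge2^{15}$, let $H\le n$ be a positive integer, and let
$x\in J_0$. Then there is an irreducible $P\in\Z[X]$ of degree $n$ and height
$H$ such that:
\begin{itemize}
\item[(a)] every nonzero multiple of $P$ in $\Z[X]$ has height at least $H$;
\item[(b)] $1/4\le|P'|\le6H$ on $J$;
\item[(c)] $P$ has a root $\alpha\in J$ with $|\alpha-x|\le2^{-n/2}$.
\end{itemize}
\end{lem}

\begin{proof}
Start with $E_4=1-X-X^2-X^3$. For $i\ge4$ define $E_{i+1}=E_i\pm X^i$, with
the sign opposite to that of $E_i(x)$ (either sign if $E_i(x)=0$). Then
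\begin{equation}\label{eq: greedy}
|E_i(x)|\le\frac{x^i}{1-x}\qquad(i\ge4).
\end{equation}
Indeed, for $i=4$ the left hand side is less than $0.1$ on $J$ and the right
hand side exceeds $0.13$. The inductive step follows from
\[
|E_{i+1}(x)|=\big||E_i(x)|-x^i\big|
\le\max\Big(\frac{x^{i+1}}{1-x},\,x^i\Big)=\frac{x^{i+1}}{1-x},
\]
where we used $x\ge1/2$. Also, for $y\in J$ and any choice of signs,
\begin{equation}\label{eq: derivative}
-5\le-\frac1{(1-y)^2}\le E_n'(y)\le\frac1{(1-y)^2}-2(1+2y+3y^2)\le-\frac12 .
\end{equation}

We take $P=aX^n+bE_n$, choosing $a$ and $b$ as follows.
\begin{itemize}
\item If $H\ge3$, let $a=H$ and let $b$ be a prime divisor of $H-1$. Then $P$
is primitive and Eisenstein at $b$. The leading coefficient of any multiple of
$P$ is divisible by $H$.
\item If $H=2$, let $a=1$ and $b=2$. Then $P$ is Eisenstein at $2$. The lowest
nonzero coefficient of any nonzero multiple of $P$ is even.
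\item If $H=1$, let $b=1$. Since $E_n(1)$ is odd, we may choose $a=\pm1$ so
that $P(1)\equiv2\pmod4$. Modulo $2$ one has
$P\equiv(X^{2^r}-1)/(X-1)\equiv(X+1)^n$. So $P(X+1)$ is Eisenstein at $2$.
\end{itemize}
In each case $P$ is irreducible, has height $H$ and satisfies (a).

On $J$ the derivative of $aX^n$ is at most $n^2(0.55)^{n-1}\le1/4$ in absolute
value, so (b) follows from \eqref{eq: derivative}. By \eqref{eq: greedy},
$|P(x)|\le4n(0.55)^n$. Hence, by (b), $P$ has a root within
$16n(0.55)^n\le2^{-n/2}<0.01$ of $x$.
\end{proof}

\subsection{The construction}
Let the functions $\psi_H$ be as in Theorem \ref{thm: exact}. Fix a sequence
$(H_j)$ with $H_j\le j$ in which every positive integer occurs infinitely
often. Choose $n_1\ge2^{15}$ of the form $2^r-1$, so large that
\begin{equation}\label{eq: psi}
\psi_1(n)\ge n\log^2n\qquad\text{for all }n\ge n_1,
\end{equation}
and let $x_1=0.53$.

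Given $n_j$ and $x_j$, apply Lemma \ref{lem: approximant} to $n_j$, $H_j$ and
$x_j$. In this section we denote the resulting polynomial by $P_j$, and its
root by $\alpha_j$. Put
\[
V_j=\psi_{H_j}(n_j),\qquad x_{j+1}=\alpha_j+2^{-V_j},
\]
and let $n_{j+1}$ be the least number of the form $2^r-1$ which is at least
$4V_j$. Then
\begin{equation}\label{eq: growth}
4n_j\le4V_j\le n_{j+1}\le9V_j,\qquad|x_{j+1}-x_j|\le2^{1-n_j/2}.
\end{equation}
In particular $H_j\le n_j$ and $x_j\in J_0$ for all $j$, so the construction
can be continued indefinitely. The points $x_j$ converge to some
$\xi\in J_0$, and
$|\xi-x_{j+1}|\le2^{2-n_{j+1}/2}\le2^{-V_j-1}$. Therefore
\begin{equation}\label{eq: distance}
2^{-V_j-1}\le|\xi-\alpha_j|\le2^{-V_j+1}.
\end{equation}

\subsection{A Liouville estimate with multiplicities}
To bound $|Q(\xi)|$ from below, we apply Liouville's inequality to the first
derivative of $Q$ which does not vanish at $\alpha_j$. Dividing $Q$ by a power
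of $P_j$ would be too costly, because the quotient can have exponentially
large height.

\begin{lem}\label{lem: liouville}
Let $m\in\N$, and let $Q\in\Z[X]$ be nonzero, with degree and height at most
$m$. Let $k\ge0$ be the multiplicity of $\alpha_j$ as a root of $Q$, and put
$N=m+n_j$. If $V_j\ge7N\log N$, then
\[
v_\xi(Q)\le kV_j+4N\log N .
\]
\end{lem}

\begin{proof}
For $i\ge0$ the polynomial $Q_i=Q^{(i)}/i!$ has integer coefficients, and
\[
L(Q_i)\le m\binom{m+1}{i+1}\le(m+1)^{i+2}.
\]
Since $P_j$ is irreducible, $P_j^k$ divides $Q$, so $kn_j\le m$. For the same
reason $P_j$ is coprime to $Q_k$. Writing their resultant as a product over
the roots of $P_j$, we get
\[
1\le|Q_k(\alpha_j)|\,L(Q_k)^{n_j-1}M(P_j)^m .
\]
As $M(P_j)\le L(P_j)\le(n_j+1)^2$, it follows that
\[
-\log|Q_k(\alpha_j)|\le\big((k+2)n_j+2m\big)\log N\le3N\log N .
\]
By Taylor's formula, for some $\eta\in J$,
\[
Q(\xi)=(\xi-\alpha_j)^k\big(Q_k(\alpha_j)+(\xi-\alpha_j)Q_{k+1}(\eta)\big).
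\]
Here $|Q_{k+1}(\eta)|\le(m+1)^{k+3}\le N^{3N}$. By \eqref{eq: distance} and
the assumption on $V_j$, the second term in the brackets has absolute value at
most $2N^{-4N}\le\frac12|Q_k(\alpha_j)|$. Using \eqref{eq: distance} once
more,
\[
v_\xi(Q)\le k(V_j+1)+3N\log N+1\le kV_j+4N\log N .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm: exact}}
Fix $H$, and let $m\ge H$ be so large that $V_1<14m\log(2m)$. Let $j\ge2$ be
the least index with $V_j\ge14m\log(2m)$, and put $N=m+n_j$.

We first check that $V_j\ge7N\log N$. This is clear if $n_j\le m$. If $n_j>m$,
it follows from \eqref{eq: psi}, since
$V_j\ge n_j\log^2n_j\ge14n_j\log(2n_j)$ for $n_j\ge2^{15}$. Next, by
\eqref{eq: growth} and the minimality of $j$,
\[
n_j\le9V_{j-1}\le126\,m\log(2m),
\]
so that $N\log N=O(m\log^2m)$.

Now let $Q\ne0$ have degree at most $m$ and height at most $H$, and let $k$ be
as in Lemma \ref{lem: liouville}. If $k\ge1$, then $P_j$ divides $Q$ in
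$\Z[X]$. In that case $n_j\le m$, and $H_j\le H$ by Lemma
\ref{lem: approximant}(a). The monotonicity assumptions then give
\[
kV_j\le\frac m{n_j}\,\psi_{H_j}(n_j)\le\frac m{n_j}\,\psi_H(n_j)\le\psi_H(m).
\]
The inequality $kV_j\le\psi_H(m)$ is trivial if $k=0$. So in all cases Lemma
\ref{lem: liouville} yields
\[
v_\xi(Q)\le\psi_H(m)+O(m\log^2m).
\]
Since $H$ is arbitrary and $m$ may be taken arbitrarily large, $\xi$ is
transcendental. Since $m\log^2m=o(\psi_H(m))$, the upper limit in the theorem
is at most $1$.

On the other hand, $H_j=H$ for infinitely many $j$. For these $j$, Lemma
\ref{lem: approximant}(b) and \eqref{eq: distance} give
$|P_j(\xi)|\le12H\cdot2^{-V_j}$, and so
\[
W_\xi(n_j,H)\ge\psi_H(n_j)-\log(12H).
\]
Thus the upper limit equals $1$. \qed

\section{Examples and applications}\label{examples}

\subsection{The ordered set of classes}
Theorem \ref{thm: order} reduces questions about Mahler's ordering to
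questions about sets of integers. For instance:

\begin{cor}
Any two classes of transcendental numbers have a greatest lower bound, but
they need not have a common upper bound. No class is maximal. Between any two
distinct comparable classes there is a third.
\end{cor}

\begin{proof}
The greatest lower bound of $a_S$ and $a_{S'}$ is $a_{S\cup S'}$. No infinite
set stays within bounded distance of both $\{4^j:j\in\N\}$ and
$\{2\cdot4^j:j\in\N\}$, so the corresponding classes have no common upper
bound.

Given $S$, choose $k_1<k_2<\cdots$ in $S$ with $k_{i+1}-k_i\to\infty$. Then
$\{k_2,k_4,\dots\}$ defines a strictly larger class.

Finally, suppose that $a_S\preceq a_{S'}$ and $a_S\not\sim a_{S'}$. Replacing
$S$ by $S\cup S'$, we may assume that $S'\subset S$. The $k_i$ above can then
be chosen with $\dist(k_i,S')\to\infty$, and the class of
$S'\cup\{k_2,k_4,\dots\}$ lies strictly between the two given ones.
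\end{proof}

\subsection{Explicit measures}
For $S=\N$ the recursion \eqref{eq: recursion} reads
\[
P_0=X,\quad P_1=4X-1,\quad P_2=X^2-4X+1,\quad
P_{j+1}=P_{j-1}^4-P_j\quad(j\ge2).
\]
Since $f_\N(t)\le2t$ for $t\ge1$, Proposition \ref{prop: realization} and
\eqref{eq: factor} show that
\[
|Q(\xi_\N)|\ge2^{-480\,s(Q)^2}\qquad\text{for every nonzero }Q\in\Z[X].
\]
By Theorem \ref{thm: known}, this measure is best possible up to the constant.

For general $S=\{k_1<k_2<\cdots\}$, the definition of $a_S$ shows that $\xi_S$
has transcendence type $1+\limsup_j k_{j+1}/k_j$. This recovers the theorem of
Amoroso quoted in the introduction. Also, by Theorems \ref{thm: known} and
\ref{thm: order}, $\xi_S$ and $\xi_{S'}$ are algebraically independent
whenever $S$ and $S'$ are at infinite Hausdorff distance.

\subsection{Functions which do not occur}
Since $f_S(2^k)=2^k$ for $k\in S$, every order function satisfies
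$\liminf O(u|\xi)/(\log u)^2<\infty$. This is a form of Gelfond's criterion,
and it excludes, for example, $(\log u)^\tau$ with $\tau>2$.

Condition \eqref{eq: criterion} is strictly stronger than this restriction.
Let $T_1=2$ and $T_{i+1}=T_i^3$, and put
\[
\lambda(t)=\min\big(t^2/T_i,\ T_i^3\big)\qquad\text{for }T_i\le t\le T_{i+1}.
\]
Then $\lambda$ is continuous and nondecreasing, $\lambda(t)\ge t$, and
$\lambda(T_i)=T_i$. However, for any fixed $C$ and all large $i$, condition
\eqref{eq: criterion} fails at $t=T_i^{3/2}$, $t'=T_i^2/C$. So
$\lambda(\log u)\log u$ is not equivalent to any order function.

\subsection{Sprind\v{z}uk's classes}
We now deduce Corollary \ref{cor: sprindzuk}.

For (a), take $\psi_H(n)=n^{\omega_H}\log^3(2n)$ when $\omega_H<\infty$. When
$\omega_H=\infty$, take $\psi_H(n)=n^{\omega+n}\log^3(2n)$, where $\omega$ is
the largest finite term of the sequence, or $\omega=1$ if there is none. These
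functions satisfy the hypotheses of Theorem \ref{thm: exact}, and
$\log\psi_H(n)/\log n\to\omega_H$. So the number provided by the theorem has
$\tilde w(\xi,H)=\omega_H$ for all $H$. Every unbounded sequence of finite
$\omega_H$ gives a $\tilde T$-number.

For (b), take $\psi_H(n)=(1+\tau\log H)n^w$ if $\tau<\infty$, and
$\psi_H(n)=Hn^w$ if $\tau=\infty$. \qed

\subsection{Remaining questions}
The term $O(m\log^2m)$ in the proof of Theorem \ref{thm: exact} prevents us
from prescribing functions $\psi_H$ of linear growth. In particular, we do not
determine the finite types which occur for $\tilde S$-numbers of order $1$. It
would also be interesting to have an analogue of Theorem \ref{thm: order} for
polynomials in several variables, where two coprime polynomials may have common
zeros and Lemma \ref{lem: resultant} fails.

\end{document}
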